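\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\p{\partial}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\T{\mathbb{T}}
\def\F{\mathbf{F}}
\def\mc{\mathcal}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Dsm}{\Def^{\mathrm{sm}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A universality theorem for smoothings of Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J32; Secondary 14B07, 14D15, 32G05}
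\keywords{Calabi-Yau varieties, Kuranishi spaces, Smoothing components, Canonical singularities, Log Calabi-Yau pairs, Murphy's law}

\begin{abstract}
Moduli spaces of Calabi-Yau manifolds are smooth. We show that their closures obey a form of Murphy's law as soon as canonical singularities are admitted. Every non-empty finite scheme over $\mathbb{C}$ is the central fiber of the normalization of the union of the smoothing components in the Kuranishi space of some Calabi-Yau variety with canonical hypersurface singularities. The proof rests on closed equations, valid to all orders, for the Kuranishi spaces of a class of anticanonical hypersurfaces.

As applications, we find smoothing components which are topological manifolds but are neither seminormal, Du Bois nor Cohen-Macaulay, and we show that uncountably many types of singularities occur on smoothing components. The same statements hold for log Calabi-Yau pairs consisting of a toric manifold and an anticanonical divisor with canonical singularities.
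\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of F. Bogomolov \cite{Bo}, G. Tian \cite{Ti} and A. Todorov \cite{To}, the Kuranishi space of a Calabi-Yau manifold is smooth. L. Katzarkov, M. Kontsevich and T. Pantev \cite{KKP} and D. Iacono \cite{Ia} extended this to logarithmic deformations of a projective manifold with a normal crossing anticanonical divisor. K. Liu, S. Rao and X. Wan \cite{LRW} gave a proof on compact K\"ahler manifolds, based on a $\p\bar\p$-lemma for logarithmic forms. The resulting smooth moduli spaces are in general not compact, and the first points to be added are varieties with canonical singularities. This paper asks how much of the smoothness survives at those points.

For special classes of singularities all of it survives. This was proved for nodes by Y. Kawamata \cite{Ka} and others, and for terminal threefolds by Y. Namikawa \cite{Na}. More recently it was proved for $1$-Du Bois local complete intersections by R. Friedman and R. Laza \cite{FL}, and for isolated Du Bois local complete intersections by Friedman \cite{Fr}; see also \cite{Im}. On the other hand, M. Gross \cite{G1,G2} showed that a Calabi-Yau variety with canonical singularities can be obstructed: in \cite{G1} it lies on two different components of the moduli space. For Fano varieties, A.-S. Kaloghiros and A. Petracci \cite{KP,Pe} found non-reduced points and arbitrarily many branches. They use K. Altmann's deformation spaces of toric singularities \cite{Al}, whose reduced components are smooth. R. Vakil's Murphy's law \cite{Va}, which realizes all singularities on moduli spaces of surfaces of general type, does not cover Calabi-Yau varieties. Our concern is not with additional components or nilpotents, but with the closure of one family of smooth varieties, taken with its reduced structure.

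We work over $\C$. A \emph{Calabi-Yau variety} is a normal projective variety $X$ with canonical singularities such that $\omega_X\cong\mc{O}_X$ and $H^i(X,\mc{O}_X)=0$ for $0<i<\dim X$. Let $(\Def(X),0)$ be its Kuranishi space, and let
$$\Dsm(X)\subset\Def(X)$$
be the reduced closure of the set of points with smooth fiber. Its irreducible components are the \emph{smoothing components} of $X$. If $\nu$ denotes the normalization of $\Dsm(X)$, then the scheme-theoretic fiber $\nu^{-1}(0)$ is a finite scheme, which is a reduced point exactly when $\Dsm(X)$ is normal. The main theorem says that this invariant is subject to no restriction at all.

\begin{thm}[=Theorem \ref{main}]\label{0main}
Let $Z$ be any non-empty finite scheme over $\C$. There is a smoothable Calabi-Yau variety $X$, which is an anticanonical divisor in a smooth projective toric variety $V$, with the following properties.
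\begin{enumerate}
\item The normalization of $\Dsm(X)$ is smooth, and $\nu^{-1}(0)\cong Z$ as schemes.
\item $\Dsm(X)$ is smooth in codimension one.
\item If $Z$ is connected, then $\nu$ is a homeomorphism.
\item The smooth fibers near $X$ are simply connected and belong to a single deformation family.
\end{enumerate}
\end{thm}

Theorem \ref{0main} comes from an exact computation of Kuranishi spaces. Fix integers $r\geq3$ and $m\geq4$. Let $B_0$ be the fiber product over $\P^1$ of $r$ copies of the Hirzebruch surface $\mathbb{F}_2$, and put
$$V_0=\P(\mc{O}_{B_0}^{\oplus (m-1)}\oplus\omega_{B_0}^{-1}).$$
An anticanonical section $f$ of $V_0$ is described by a finite list of homogeneous polynomials $g_{\beta,h,n}(w_1,\ldots,w_r)$, called its components. We let $f$ vary in the space $\F$ of normalized sections. This space and the open condition of admissibility are given in Definition \ref{adm}.

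\begin{thm}[=Theorem \ref{kur}]\label{0kur}
Let $f_0\in\F$ be admissible. Up to a smooth factor, the Kuranishi space of the hypersurface $\{f_0=0\}\subset V_0$ is the germ at $(0,f_0)$ of the subscheme of $\A^r\times\F$ defined by
\begin{equation}\label{0eq}
\Big(v_1\frac{\p}{\p w_1}+\cdots+v_r\frac{\p}{\p w_r}\Big)^{2h+1}g_{\beta,h,n}=0\qquad\text{for all }\beta,h,n.
\end{equation}
\end{thm}

The equations (\ref{0eq}) are homogeneous in $v$. For fixed $f$ they define a scheme $Z(f)\subset\P^{r-1}$ of smoothing directions, and this will be the fiber of the normalization. The difficulty is to prescribe $Z(f)$ while keeping the singularities of $\{f=0\}$ canonical. It is overcome by taking $m$ large: the exponents $2h+1$ that matter grow with $m$, whereas a given infinitesimal thickening of a smoothing direction costs only a bounded number of derivatives.

The idea of producing obstructions from anticanonical sections which fail to extend when a projective bundle over $\P^1$ is deformed is due to Gross \cite{G1}. Equations of a related kind, for cones over divisors on scrolls, appear in J. Stevens' work on rolling factors \cite{St}. The problem of prescribing arbitrary schemes on a moduli space is modeled on \cite{Va}.

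We give two applications. The first shows that several natural weak forms of the Bogomolov-Tian-Todorov theorem are false.

\begin{cor}[=Corollary \ref{sing}]\label{0sing}
There are Calabi-Yau varieties with exactly one smoothing component, such that this component is a topological manifold but is neither seminormal, Du Bois nor Cohen-Macaulay. Uncountably many such germs occur, even up to smooth factors.
\end{cor}

The second concerns the logarithmic unobstructedness theorem of \cite{KKP,Ia,LRW}.

\begin{cor}[=Corollary \ref{pairs}]\label{0pairs}
Theorem \ref{0main} and Corollary \ref{0sing} also hold for the Kuranishi space of the log Calabi-Yau pair $(V,X)$.
\end{cor}

Theorem \ref{0main} is not Murphy's law in the sense of \cite{Va}, since it prescribes the fiber of the normalization rather than the germ itself. The dimension of $X$ depends on $Z$, and the singularities of $X$ are not isolated. We do not decide whether a smoothing component of a Calabi-Yau variety can be singular in codimension one.

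Section \ref{s1} collects two standard lemmas and introduces the deformations of $B_0$. In Section \ref{s2} we determine which sections extend along these deformations and prove Theorem \ref{0kur}. Section \ref{s3} contains the proof of Theorem \ref{0main}, and Section \ref{s4} the two applications.

\section{Kuranishi spaces and products of projective lines}\label{s1}

This section fixes the tools and the ambient family. For deformation theory we refer to \cite{Se}, and for singularities of pairs to \cite{KM2}.

Let $X$ be a projective scheme with $H^2(X,\mc{O}_X)=0$. An ample line bundle extends to every infinitesimal deformation, so algebraic and analytic infinitesimal deformations of $X$ agree. A deformation of $X$ over a germ $H$ is \emph{versal} if the induced morphism from $H$ to the deformation functor of $X$ is smooth. In that case $H$ is the product of $\Def(X)$ with a smooth germ, compatibly with the families.

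\begin{lemma}[{\cite[\S1]{Wa}, \cite[Proposition 11.4]{KM1}}]\label{down}
Let $\pi:X\to B$ be a morphism of projective schemes with $\pi_*\mc{O}_X=\mc{O}_B$ and $R^1\pi_*\mc{O}_X=0$. If $X_R$ is a deformation of $X$ over a local Artinian $\C$-algebra $R$, then $\pi_*\mc{O}_{X_R}$ is the structure sheaf of a deformation of $B$ over $R$. Its formation commutes with base change.
\end{lemma}

For a prime divisor $E$ over a smooth variety $V$, let $A_V(E)$ be its log discrepancy. If $t_1,\ldots,t_k$ are part of a system of local coordinates at a point of the center of $E$, then
\begin{equation}\label{lc}
A_V(E)\geq\ord_E(t_1\cdots t_k),
\end{equation}
because a reduced simple normal crossing divisor is log canonical.

\begin{lemma}\label{bertini}
Let $V$ be a smooth projective variety and let $\Lambda\subset H^0(V,\omega_V^{-1})$ be a non-zero subspace with base ideal $\mathfrak{a}$. If $A_V(E)>\ord_E(\mathfrak{a})$ for every prime divisor $E$ over $V$, then the divisor $X$ of a general element of $\Lambda$ is normal and has canonical singularities.
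\end{lemma}
\begin{proof}
Applied to divisors on $V$, the hypothesis shows that $\Lambda$ has no fixed component. Let $\mu:\widetilde V\to V$ be a log resolution of $\mathfrak a$. By Bertini's theorem, the strict transform $\widetilde X$ is smooth and has normal crossings with the exceptional divisors $E$. Moreover
$$K_{\widetilde V}+\widetilde X=\mu^*(K_V+X)+\sum_E\big(A_V(E)-1-\ord_E(\mathfrak a)\big)E .$$
All coefficients are non-negative. So $(V,X)$ is purely log terminal, and $X$ is normal by \cite[Proposition 5.51]{KM2}. Restricting the formula to $\widetilde X$ shows that $X$ is canonical.
\end{proof}

From now on $r\geq3$. Let $R$ be a $\C$-algebra and $v=(v_1,\ldots,v_r)\in R^r$. Take two copies of $\A^1\times(\P^1)^r$ over $R$, with affine coordinates $(x,w_1,\ldots,w_r)$ and $(x',w'_1,\ldots,w'_r)$, and glue them over $x\neq0$ by
\begin{equation}\label{glue}
x'=x^{-1},\qquad w_i'=x^2w_i+v_ix .
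\end{equation}
The result is a smooth projective $R$-scheme $B_v$, a fiber product of $r$ ruled surfaces over $\P^1_R$. We write $L_v=\omega_{B_v/R}^{-1}$. For $R=\C$ and $v=0$ we get the toric variety $B_0$ of the introduction.

\begin{lemma}\label{base}
If $v\in(\C^*)^r$, then $B_v\cong(\P^1)^{r+1}$. The family $\{B_v\}_{v\in\A^r}$ is versal at $0$.
\end{lemma}
\begin{proof}
If $v_i\neq0$, the rational function
$$\frac{xw_i+v_i}{w_i}=\frac{w_i'}{x'w_i'-v_i}$$
is a projective coordinate on the $i$-th factor of every fiber, in both charts. This proves the first claim.

The direct image of $T_{B_0/\P^1}$ on $\P^1$ is a sum of $r$ copies of $\mc{O}(-2)\oplus\mc{O}\oplus\mc{O}(2)$, with frames $\p_{w_i},\,w_i\p_{w_i},\,w_i^2\p_{w_i}$, and the higher direct images vanish. The pullback of $T_{\P^1}$ has no $H^1$. Hence $H^1(B_0,T_{B_0})$ is spanned by the cocycles $x^{-1}\p_{w_i}$. By (\ref{glue}) these are, up to sign, the Kodaira-Spencer classes of $\p/\p v_i$. A family over a smooth base with surjective Kodaira-Spencer map is versal.
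\end{proof}

\section{Solving the extension equations for anticanonical sections}\label{s2}

We first compute the sections of $L_v^k$ over an arbitrary base ring, and then derive equations for Kuranishi spaces.

For integers $k\geq0$ and $h$, let $W_{k,h}$ be the space of homogeneous polynomials in $w_1,\ldots,w_r$ of degree $k(r-1)+h$ which have degree at most $2k$ in each variable. For fixed $k$, only finitely many of these spaces are non-zero. Put
$$\p_v=\sum_{i=1}^rv_i\frac{\p}{\p w_i}:\ W_{k,h}\otimes R\longrightarrow W_{k,h-1}\otimes R .$$

\begin{lemma}\label{hankel}
For every integer $l\geq0$, the matrix $M=\big(1/(l+i+j)!\big)_{i,j\geq0}$ has a factorization $M=M^-M^+$ over $\mathbb{Q}$, where $M^-$ is lower triangular with non-zero diagonal entries and $M^+$ is upper triangular with diagonal entries $1$.
\end{lemma}
\begin{proof}
It suffices to show that the leading principal minor of each size $d$ is non-zero. Multiply its $i$-th row by $(l+i+d-1)!$. The entry in column $j$ becomes a monic polynomial in $i$ of degree $d-1-j$. The new determinant is therefore a Vandermonde determinant up to sign.
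\end{proof}

\begin{prop}\label{sections}
The $R$-module $H^0(B_v,L_v^k)$ is isomorphic to the module of families $(g_{h,n})_{|n|\leq h}$ with
\begin{equation}\label{eqs}
g_{h,n}\in W_{k,h}\otimes R,\qquad \p_v^{2h+1}g_{h,n}=0 .
\end{equation}
The isomorphism is natural in $(R,v)$. For $v=0$, the family $(g_{h,n})$ corresponds to the section given by $\sum x^{h+n}g_{h,n}(w)$ on the first chart and by $\sum x'^{\,h-n}g_{h,n}(w')$ on the second.
\end{prop}
\begin{proof}
We use the frames $\p_x\wedge\p_{w_1}\wedge\cdots\wedge\p_{w_r}$ and $-\p_{x'}\wedge\p_{w'_1}\wedge\cdots\wedge\p_{w'_r}$ of $L_v$. A section of $L_v^k$ is then a pair of polynomials $\varphi(x,w)$, $\varphi'(x',w')$, of degree at most $2k$ in each $w_i$ and each $w_i'$, such that
\begin{equation}\label{trans}
\varphi(x,w)=x^{-2k(r-1)}\varphi'(x^{-1},x^2w+xv).
\end{equation}
Expand
$$\varphi=\sum_{h,n}x^{h+n}\varphi_{h,n}(w),\qquad\varphi'=\sum_{h,n}x'^{\,h-n}\varphi'_{h,n}(w'),$$
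with $\varphi_{h,n},\varphi'_{h,n}\in W_{k,h}\otimes R$. By homogeneity and Taylor's formula, (\ref{trans}) is equivalent to either of the mutually inverse systems
\begin{equation}\label{taylor}
\varphi_{h,n}=\sum_{j\geq0}\frac{\p_v^j\varphi'_{h+j,n}}{j!},\qquad
\varphi'_{h,n}=\sum_{j\geq0}\frac{(-\p_v)^j\varphi_{h+j,n}}{j!}.
\end{equation}
Regularity means that $\varphi_{h,n}=0$ for $h<-n$ and $\varphi'_{h,n}=0$ for $h<n$. Different values of $n$ do not interact.

Let $n\geq0$. Take as unknowns $\psi_j=\varphi'_{n+j,n}$ for $j\geq0$. By the first system in (\ref{taylor}), the only conditions on them are
$$e_i:=\varphi_{-n-1-i,n}=\sum_{j\geq0}\frac{\p_v^{2n+1+i+j}\psi_j}{(2n+1+i+j)!}=0\qquad(i\geq0).$$
Apply Lemma \ref{hankel} with $l=2n+1$, and define
$$g_{n+c,n}=\sum_{j\geq c}M^+_{cj}\,\p_v^{\,j-c}\psi_j\in W_{k,n+c}\otimes R\qquad(c\geq0).$$
This is a unipotent, hence invertible, change of unknowns, and it is the identity when $v=0$. From $M=M^-M^+$ we obtain
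$$e_i=\sum_{c\leq i}M^-_{ic}\,\p_v^{\,i-c}\big(\p_v^{2(n+c)+1}g_{n+c,n}\big).$$
Since $M^-_{ii}\neq0$, induction on $i$ shows that all $e_i$ vanish if and only if (\ref{eqs}) holds for all $h\geq n$.

For $n<0$, take $\psi_j=\varphi_{|n|+j,n}$ and use the second system in (\ref{taylor}). This gives the same equations with $|n|$ and $-\p_v$ in place of $n$ and $\p_v$. All formulas are polynomial in $v$ with rational coefficients, so the isomorphism is natural.
\end{proof}

Now fix $m\geq4$, put $N=m-1$, and set
$$\mc{E}_v=\mc{O}_{B_v}^{\oplus N}\oplus L_v,\qquad V_v=\P(\mc{E}_v)=\operatorname{Proj}\Sym\mc{E}_v .$$
Since $\det\mc{E}_v=L_v$, the relative anticanonical bundle of $V_v$ over $R$ is $\mc{O}(m)$. The summands of $\mc E_v$ give sections $y_1,\ldots,y_N$ of $\mc{O}(1)$ and a section $z$ of $\mc{O}(1)\otimes L_v^{-1}$. Every anticanonical section has a unique expression
\begin{equation}\label{expand}
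\sum_{|\beta|\leq m}b_\beta\,y^\beta z^{m-|\beta|},\qquad b_\beta\in H^0(B_v,L_v^{m-|\beta|}).
\end{equation}

\begin{defn}\label{adm}
The section (\ref{expand}) is \emph{normalized} if the coefficients of $y_1^{m-1}z,\ldots,y_N^{m-1}z$ vanish. Let $\F$ be the vector space of normalized sections on $V_0$. The \emph{components} of $f\in\F$ are the polynomials $g_{\beta,h,n}\in W_{m-|\beta|,h}$ attached to its coefficients $b_\beta$ by Proposition \ref{sections}. We call $f$ \emph{admissible} if the form $c_f(y)=f|_{z=0}$, which has constant coefficients, defines a smooth hypersurface in $\P^{N-1}$, and the $N$ linear forms $\p_{y_i}^{m-1}c_f$ are linearly independent.
\end{defn}

Admissibility is a Zariski open condition, satisfied by $\sum y_i^m$. Let
$$H\subset\A^r\times\F$$
be the closed subscheme defined by the coefficients in $w$ of all the polynomials $\p_v^{2h+1}g_{\beta,h,n}$. By Proposition \ref{sections}, an $R$-point $(v,f)$ of $H$ is the same as a vector $v\in R^r$ together with a normalized section on $V_v$. We denote this section by $f^v$ and its zero scheme by $X_{v,f}$. We abbreviate $X_{0,f}$ to $X_f$.

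The variety $V_0$ is smooth, projective and toric. For $f\neq0$, adjunction and the sequence $0\to\omega_{V_0}\to\mc{O}_{V_0}\to\mc{O}_{X_f}\to0$ show that $X_f$ is connected and that
\begin{equation}\label{cy}
\omega_{X_f}\cong\mc{O}_{X_f},\qquad H^i(X_f,\mc{O}_{X_f})=0\quad\text{for }0<i<\dim X_f=r+m-1 .
\end{equation}

\begin{thm}\label{kur}
If $f_0\in\F$ is admissible, then the family $\{X_{v,f}\}$ over $H$ is versal at $(0,f_0)$. In particular, the germ of $H$ at $(0,f_0)$ is the product of $\Def(X_{f_0})$ with a smooth germ.
\end{thm}
\begin{proof}
Let $R'\to R$ be a surjection of local Artinian $\C$-algebras, let $(v,f)\in H(R)$ lift $(0,f_0)$, and let $X'$ be a flat extension of $X_{v,f}$ over $R'$. We have to lift $(v,f)$ to a point $(v',f')\in H(R')$ such that $X'\cong X_{v',f'}$ as extensions of $X_{v,f}$.

Since $c_{f_0}\neq0$, the projection $\pi:X_{f_0}\to B_0$ is flat, and its fibers are hypersurfaces of degree $m$ in $\P^N$ with $N\geq3$. On every fiber, $\mc O$ and $\mc O(1)$ have no $H^1$ and have the same sections as on $\P^N$. By Lemma \ref{down}, $\pi$ extends to a morphism from $X'$ to an extension $B'$ of $B_v$. This morphism is flat by the fiberwise criterion. By Lemma \ref{base} we may identify $B'$ with $B_{v'}$, as an extension of $B_v$, for some lift $v'$ of $v$.

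By (\ref{cy}), the line bundle $\mc{O}(1)$ on $X_{v,f}$ extends to $X'$. By cohomology and base change, its direct image $\mc{E}'$ on $B_{v'}$ is locally free and extends $\mc{E}_v$. The embedding $X_{v,f}\subset V_v$ therefore extends to an embedding of $X'$ in $\P(\mc{E}')$ as a relative Cartier divisor. Since $H^1(V_0,\mc{O}_{V_0})=0$, the line bundle of this divisor is $\mc O(m)$. So $X'$ has an equation
$$F'\in H^0(B_{v'},\Sym^m\mc{E}').$$
After multiplication by a unit of $R'$, it restricts to $f^v$ over $R$.

It remains to extend the splitting of $\mc E_v$ so that $F'$ is normalized. We have
$$H^1(B_0,\mc{E}_0\otimes L_0^{-1})=H^1(B_0,\omega_{B_0})^{\oplus N}\oplus H^1(B_0,\mc{O}_{B_0})=0 .$$
Hence $L_v\subset\mc{E}_v$ extends to a subbundle $L_{v'}\subset\mc{E}'$. Since $H^1(B_0,\mc O_{B_0})=0$, the given basis of $\mc E_v/L_v$ extends to a basis $\bar y_1,\ldots,\bar y_N$ of $\mc{E}'/L_{v'}$. The dual basis defines derivations $\delta_1,\ldots,\delta_N$ of $\Sym\mc{E}'$, which restrict to $\p_{y_1},\ldots,\p_{y_N}$ over $R$. Consider
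$$s_i=\delta_i^{m-1}F'\in H^0(B_{v'},\mc{E}').$$
The image of $s_i$ in $\mc{E}'/L_{v'}$ is $\sum_jC_{ij}\bar y_j$ with $C_{ij}\in R'$. The matrix $C$ is invertible because $f_0$ is admissible. The sections $y_i'=\sum_j(C^{-1})_{ij}s_j$ lift the $\bar y_i$, and so they give a splitting $\mc{E}'=\mc{O}^{\oplus N}\oplus L_{v'}$.

Since $f^v$ is normalized, $\p_{y_i}^{m-1}f^v$ has no component in $L_v$. Hence $y_i'$ restricts to $y_i$ over $R$. In the new splitting, $\delta_i=\p_{y_i'}$ and $s_i$ has no component in $L_{v'}$, which says that $F'$ is normalized. By Proposition \ref{sections}, $F'$ comes from a point $(v',f')\in H(R')$ lifting $(v,f)$.
\end{proof}

\section{Applications to smoothing components}\label{s3}

We now read off the normalization of $\Dsm(X_f)$ from Theorem \ref{kur}, and then choose $f$ so as to realize a given finite scheme.

\subsection{The normalization}

The equations of $H$ are homogeneous in $v$. For $f\in\F$ they define a closed subscheme
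$$Z(f)=\{[v]:\ \p_v^{2h+1}g_{\beta,h,n}=0\ \text{ for all }\beta,h,n\}\subset\P^{r-1}.$$
Let $\T\subset\P^{r-1}$ be the torus $v_1\cdots v_r\neq0$, and let $\F^\circ\subset\F$ be the Zariski open set of all $f$ with $Z(f)\subset\T$. For such $f$ the scheme $Z(f)$ is both projective and affine, hence finite. Put $H^\circ=H\cap(\A^r\times\F^\circ)$.

Let $I\subset\T\times\F$ be the subscheme given by the same equations. For a diagonal matrix $t$ one has
$$\p_{tv}(g\circ t^{-1})=(\p_vg)\circ t^{-1},$$
and the equations are linear in $f$. Hence $I$ is a vector bundle over $\T$. Define
$$J=\{(v,p,f):\ (p,f)\in I,\ f\in\F^\circ,\ v\in\A^r\text{ lies on the line }p\}.$$
This is an open subset of a line bundle over $I$, so it is smooth, and irreducible if non-empty. Let $\nu:J\to H^\circ$ be the projection and $S$ its reduced image.

\begin{prop}\label{norm}
The map $\nu:J\to S$ is the normalization, and it is an isomorphism over $\{v\neq0\}$. If $f\in\F^\circ$ is admissible and $Z(f)\neq\emptyset$, then the germ of $S$ at $(0,f)$ is the product of $\Dsm(X_f)$ with a smooth germ. Consequently the normalization of $\Dsm(X_f)$ is smooth, with central fiber $Z(f)$.
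\end{prop}
\begin{proof}
By the definition of $\F^\circ$, the scheme $J$ is closed in $\A^r\times\P^{r-1}\times\F^\circ$. So $\nu$ is proper. It is an isomorphism over $H^\circ\cap\{v\neq0\}$, with inverse given by $p=[v]$, and its scheme-theoretic fiber over $(0,f)$ is $Z(f)$. Thus $\nu$ is finite and birational onto $S$, and is the normalization. It also follows that every point of $H^\circ$ outside $S$ has $v=0$.

For $v=0$, the coefficient $b_\beta$ in (\ref{expand}) vanishes to order at least $(m-|\beta|)(r-1)$ along $w=0$. Hence $f$ vanishes to order at least $m$ along the curve $y=w=0$, and $X_f$ is singular. For $v\in(\C^*)^r$, the bundle $L_v$ is globally generated by Lemma \ref{base}. So the normalized sections $y_i^m$ and $bz^m$, with $b\in H^0(B_v,L_v^m)$, have no common zero, and the general $X_{v,f}$ is smooth by Bertini's theorem.

Since $J$ is irreducible, $S$ is therefore the closure of the set of points of $H^\circ$ with smooth fiber. The remaining claims follow from Theorem \ref{kur}, because normalization commutes with taking the product with a smooth germ.
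\end{proof}

Next we give a criterion for $\nu$ to be injective. It comes from the elementary computation of the limit of two colliding multiple points. Let $p=(1,\ldots,1)$, and let $q\in\C^r$ be non-zero with $q_r=0$. We say that $f$ is \emph{$q$-degenerate} if, for every component $g_{\beta,h,n}$ of $f$, the polynomial
$$g_{\beta,h,n}(w+\tau p+\sigma q)$$
involves only monomials $\tau^i\sigma^j$ with $2i+j\leq4h$.

\begin{lemma}\label{inj}
Suppose that $Z(f)$ is supported at $[p]$ and that $f$ is not $q$-degenerate for any $q$. Then $\nu$ is injective over a neighborhood of $(0,f)$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $f_l\to f$ such that $Z(f_l)$ contains two distinct points. Both tend to $[p]$. Represent them by vectors $p_l$ and $p_l+\epsilon_lq_l$ with last coordinate $1$, where $|q_l|=1$ and $0\neq\epsilon_l\to0$. After passing to a subsequence, $q_l\to q$.

Fix $w$ and an index $(\beta,h,n)$, and let $g_l$ be the corresponding component of $f_l$. The polynomial $g_l(w+\tau p_l+\sigma q_l)$ is annihilated by $\p_\tau^{2h+1}$ and by $(\p_\tau+\epsilon_l\p_\sigma)^{2h+1}$. Its homogeneous part of degree $d>2h$ in $(\tau,\sigma)$ is therefore divisible by
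$$\sigma^{d-2h}(\sigma-\epsilon_l\tau)^{d-2h}.$$
In the limit this part is divisible by $\sigma^{2(d-2h)}$. So each monomial $\tau^i\sigma^j$ in it satisfies $2i+j=2d-j\leq4h$. For $d\leq2h$ this inequality is automatic. Hence $f$ is $q$-degenerate, a contradiction.
\end{proof}

\subsection{Realization of a finite scheme}

Let $Z$ be a non-empty finite scheme. Choose $r\geq3$ which is at least the number of points of $Z$ and exceeds the embedding dimension of $Z$ at each point. Define
$$\lambda_i=w_i-w_{i+1}\quad(1\leq i<r),\qquad\lambda_r=w_r-2w_1 .$$
For $1\leq a\leq r$, let $p^{(a)}=(1,\ldots,1,2,\ldots,2)$ have exactly $a$ entries equal to $1$. Then $p^{(r)}=p$, and
\begin{equation}\label{dual}
\lambda_i(p^{(a)})\neq0\iff i=a .
\end{equation}
Embed $Z$ in $\T$ so that its support contains $[p]$ and is contained in $\{[p^{(1)}],\ldots,[p^{(r)}]\}$. Choose $e\geq1$ such that the $e$-th power of the nilradical of $\mc{O}_Z$ is zero. Choose forms $Q_1,\ldots,Q_\rho$ of a common degree $d_0$ such that the equations $Q_j(v_1^{-1},\ldots,v_r^{-1})=0$ define $Z$ in $\T$. Finally choose
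\begin{equation}\label{m}
m\geq\max\{2r+e,\ d_0,\ \rho,\ r!\},
\end{equation}
and consider the linear subspace
$$\Lambda=\{f\in\F:\ Z\subset Z(f)\text{ as schemes}\}.$$

We begin by listing some elements of $\Lambda$. It contains $y_1^m,\ldots,y_N^m$, so its general element is admissible. For $g\in W_{m,h}$ and $|n|\leq h$, put
$$[g]_n=x^{h+n}g(w)\,z^m\in\F .$$
The only non-zero component of this section is $g$. Let $v\in\mc{O}_Z^{\,r}$ be the tautological point of $Z$, normalized by $v_r=1$. By Taylor's formula,
\begin{equation}\label{crit}
[g]_n\in\Lambda\iff g(w+\tau v)\in\mc{O}_Z[w,\tau]\text{ has degree at most $2h$ in $\tau$}.
\end{equation}

First, put $h_1=m-r$ and
$$\Phi=(\lambda_1\cdots\lambda_r)^{m-1}.$$
This polynomial has degree $m(r-1)+h_1$, and degree $2m-2$ in each variable. Thus $w^\gamma\Phi\in W_{m,h_1+|\gamma|}$ for every $\gamma\in\{0,1,2\}^r$. In the local ring of $Z$ at $[p^{(a)}]$, the elements $\lambda_i(v)$ with $i\neq a$ are nilpotent by (\ref{dual}). So
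$$\Phi(w+\tau v)=\prod_i\big(\lambda_i(w)+\tau\lambda_i(v)\big)^{m-1}$$
has degree at most $(m-1)+(e-1)$ in $\tau$, and this is at most $2h_1$ by (\ref{m}). It follows from (\ref{crit}) that
\begin{equation}\label{Phi}
[w^\gamma\Phi]_n\in\Lambda\qquad\text{for }\gamma\in\{0,1,2\}^r,\ |n|\leq h_1+|\gamma| .
\end{equation}

Second, put $h_2=m(r-1)-1$, which is larger than $h_1$ and $\rho$, and
$$P_j=(w_1\cdots w_r)^{2m}\,w_1^{-m}\,w_2^{\,d_0-m-1}\,Q_j(w_1^{-1},\ldots,w_r^{-1}).$$
Since $m\geq d_0$, all exponents in $P_j$ lie between $0$ and $2m$. Its degree is $m(r-1)+h_2=2h_2+1$. Hence $P_j\in W_{m,h_2}$ and
\begin{equation}\label{P}
\p_v^{2h_2+1}P_j=(2h_2+1)!\,P_j(v).
\end{equation}
The right-hand sides define $Z$ in $\T$. In particular $[P_j]_n\in\Lambda$ for $|n|\leq h_2$.

\begin{lemma}\label{exact}
For general $f\in\Lambda$, one has $Z(f)=Z$.
\end{lemma}
\begin{proof}
Consider $f^*=[\Phi]_0+\sum_{j=1}^\rho[P_j]_j\in\Lambda$. Its non-zero components are among $\Phi,P_1,\ldots,P_\rho$. If two of the forms $\lambda_i$ are non-zero at a vector $v\in\C^r$, then $\Phi(w+\tau v)$ has degree at least $2(m-1)>2h_1$ in $\tau$, so $[v]\notin Z(f^*)$. By (\ref{dual}), $Z(f^*)$ is therefore supported on the points $[p^{(a)}]$, which lie in $\T$. Now (\ref{P}) gives $Z(f^*)=Z$.

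The schemes $Z(f)$ are the fibers of a finite morphism to $\F^\circ$, so their length is upper semicontinuous. For $f\in\Lambda$ they all contain $Z$. The claim follows.
\end{proof}

\begin{lemma}\label{can}
For general $f\in\Lambda$, the hypersurface $X_f$ is a Calabi-Yau variety.
\end{lemma}
\begin{proof}
Let $D_i\subset B_0$ be the closure of $\{\lambda_i=0\}$, and put $D=\sum D_i$. In either chart, $D_i$ is the pullback of the graph of an automorphism of $\P^1$. Any $k<r$ of these divisors meet, as schemes, in $\A^1\times(\P^1)^{r-k}$. All $r$ of them meet in the product of $\A^1$ with the fixed scheme of $w\mapsto2w$, which consists of two reduced points. So $D$ has simple normal crossings.

In each chart, $\Phi$ is a section of $\mc{O}(2m-2,\ldots,2m-2)$ with divisor $(m-1)D$, and the monomials $w^\gamma$ generate $\mc{O}(2,\ldots,2)$. In (\ref{Phi}) take $n=-(h_1+|\gamma|)$ for the first chart and $n=h_1+|\gamma|$ for the second. We see that the coefficients of $z^m$ in the sections (\ref{Phi}) generate $L_0^m\otimes\mc{O}(-(m-1)D)$.

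Let $\mathfrak a$ be the base ideal of $\Lambda$, and let $E$ be a prime divisor over $V_0$ with $o=\ord_E(\mathfrak a)>0$. Its center lies in $\{y=0\}$, where we may set $z=1$. At a point of the center, let $t_1,\ldots,t_k$ be local equations of the components of $D$ through its image in $B_0$. Then $y_1,\ldots,y_N,t_1,\ldots,t_k$ are part of a coordinate system, and $\mathfrak a$ contains the $y_i^m$ and $(t_1\cdots t_k)^{m-1}$. By (\ref{lc}),
$$A_{V_0}(E)\geq\sum_{i=1}^N\ord_E(y_i)+\ord_E(t_1\cdots t_k)\geq\Big(\frac{m-1}{m}+\frac1{m-1}\Big)o>o .$$
If $o=0$, the inequality $A_{V_0}(E)>o$ is trivial. Lemma \ref{bertini} and (\ref{cy}) finish the proof.
\end{proof}

\begin{lemma}\label{nondeg}
If $Z$ is connected, then a general $f\in\Lambda$ is not $q$-degenerate for any $q$.
\end{lemma}
\begin{proof}
Being $q$-degenerate is a Zariski closed condition on $(f,[q])\in\Lambda\times\P^{r-2}$. So it is enough to find one $f\in\Lambda$ which is not $q$-degenerate for any $q$.

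For a permutation $\kappa$ of the variables, let $\Phi^\kappa$ and $\lambda_i^\kappa$ be the transforms of $\Phi$ and $\lambda_i$. The support of $Z$ is $[p]$, and $p$ is fixed by $\kappa$. Hence the proof of (\ref{Phi}) gives $[\Phi^\kappa]_n\in\Lambda$ for $|n|\leq h_1$. By (\ref{m}) we have $2h_1+1\geq r!$. We can thus form
$$f=\sum_\kappa[\Phi^\kappa]_{n(\kappa)}\in\Lambda$$
with pairwise distinct indices $n(\kappa)$, so that every $\Phi^\kappa$ is a component of $f$.

Let $q\neq0$ with $q_r=0$. The entries of $q$ are not all equal and $r\geq3$, so some entry differs from at least two others. Order the variables so that this entry stands between those two. For the resulting $\kappa$, at least two of the numbers $\lambda_i^\kappa(q)$ with $i<r$ are non-zero. The coefficient of $\tau^{m-1}$ in $\Phi^\kappa(w+\tau p+\sigma q)$ is
$$(-1)^{m-1}\prod_{i<r}\big(\lambda_i^\kappa(w)+\sigma\lambda_i^\kappa(q)\big)^{m-1},$$
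which has degree at least $2(m-1)$ in $\sigma$. So there is a monomial $\tau^i\sigma^j$ with $2i+j\geq4(m-1)>4h_1$, and $f$ is not $q$-degenerate.
\end{proof}

Putting these lemmas together, we obtain the main theorem.

\begin{thm}\label{main}
Let $Z$ be a non-empty finite scheme over $\C$, let $f\in\Lambda$ be general, and put $X=X_f\subset V=V_0$. Then $X$ is a smoothable Calabi-Yau variety, and:
\begin{enumerate}
\item the normalization of $\Dsm(X)$ is smooth, and its central fiber is isomorphic to $Z$;
\item $\Dsm(X)$ is smooth in codimension one;
\item if $Z$ is connected, the normalization map is a homeomorphism;
\item the smooth fibers near $X$ are simply connected and belong to a single deformation family.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{can}, $X$ is a Calabi-Yau variety. Smoothability and (1) follow from Proposition \ref{norm} and Lemma \ref{exact}. If $Z$ is connected, the finite map $\nu:J\to S$ is bijective over a neighborhood of $(0,f)$ by Lemmas \ref{inj} and \ref{nondeg}. This gives (3).

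For (2), note that the same $r$ and $m$ satisfy (\ref{m}) for the reduced point $[p]$, where one can take $e=d_0=1$ and $\rho=r-1$. By Lemma \ref{exact} there is $f_1\in\F^\circ$ such that $Z(f_1)$ is a reduced point. By Nakayama's lemma, $\nu:J\to S$ is an isomorphism over a neighborhood of $(0,f_1)$. It is also an isomorphism over $\{v\neq0\}$. The divisor $\{v=0\}\subset J$ is an open subset of $I$, hence irreducible. So $\nu$ is an isomorphism outside a set of codimension at least two, and $S$ is smooth in codimension one. The same then holds for $\Dsm(X)$.

For (4), the smooth fibers $X_{v,f'}$ are parametrized by a Zariski open subset of the irreducible variety $J$, so they lie in one family. For $f'$ near $f$, consider the projection $X_{v,f'}\to B_v\cong(\P^1)^{r+1}$. Every fiber is reduced and irreducible, because its hyperplane section $z=0$ is the smooth hypersurface $c_{f'}=0$. The general fiber is a smooth hypersurface of dimension at least two, so it is simply connected. For a surjective morphism of smooth varieties with connected general fiber, all of whose fibers have a smooth point, the sequence of fundamental groups of the general fiber, the total space and the base is exact \cite[Lemma 1.5]{No}. Hence $X_{v,f'}$ is simply connected.
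\end{proof}

\section{Applications to moduli spaces and log Calabi-Yau pairs}\label{s4}

In this last section we draw two consequences of Theorem \ref{main}.

\subsection{Singularities of smoothing components}

\begin{cor}\label{sing}
Let $Z$ and $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $Z$ has length at least two, then $\Dsm(X)$ does not satisfy Serre's condition $S_2$. In particular it is not Cohen-Macaulay.
\item If $Z$ is connected and non-reduced, then $X$ has exactly one smoothing component. This component is a topological manifold, but it is neither seminormal nor Du Bois.
\item The germs in \textup{(2)} fall into uncountably many isomorphism classes, even up to smooth factors.
\end{enumerate}
\end{cor}
\begin{proof}
If $Z$ has length at least two, the normalization is not an isomorphism. Since $\Dsm(X)$ is smooth in codimension one, Serre's criterion gives (1).

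In case (2), the normalization is a homeomorphism from a smooth connected germ, and it is not an isomorphism. So $\Dsm(X)$ is irreducible and not seminormal. Du Bois singularities are seminormal \cite[\S5]{Sa}.

The central fiber of the normalization does not change when a germ is multiplied by a smooth one. So (3) follows once we have uncountably many non-isomorphic local Artinian algebras. Take $\C[a,b]/\big((Q)+(a,b)^5\big)$, where $Q$ is a binary quartic with distinct roots. An isomorphism of two such algebras induces a linear change of variables carrying one quartic to a multiple of the other. It thus preserves the $j$-invariant of the four roots.
\end{proof}

\begin{rem}
For $Z=\Spec\C[\epsilon]/(\epsilon^2)$ one can take $r=3$ and $m=8$, so that $\dim X=10$. In all cases $H^1(X,\mc{O}_X)=H^2(X,\mc{O}_X)=0$, so every polarization of $X$ extends uniquely to its deformations. Theorem \ref{main} and Corollary \ref{sing} therefore also describe the closure of a connected family of Calabi-Yau manifolds in the moduli stack of polarized Calabi-Yau varieties.
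\end{rem}

\subsection{Deformations of log Calabi-Yau pairs}

Let $\Def(V,X)$ be the Kuranishi space of flat deformations of the inclusion $X\subset V$, and let $\Dsm(V,X)$ be the reduced closure of the set where the divisor is smooth. When an anticanonical divisor is smooth, all deformations of the pair are logarithmic, and they are unobstructed by \cite{KKP,Ia,LRW}. Allowing canonical singularities on the divisor changes the picture, even though $V$ stays smooth.

\begin{cor}\label{pairs}
For $(V,X)$ as in Theorem \ref{main}, the germ $\Def(V,X)$ is the product of $\Def(X)$ with a smooth germ. Hence Theorem \ref{main} and Corollary \ref{sing} hold with $\Dsm(V,X)$ in place of $\Dsm(X)$.
\end{cor}
\begin{proof}
We show that forgetting $V$ is a smooth morphism of deformation functors, following E. Horikawa's costability argument \cite{Ho}. Since $V$ is smooth, projective and toric, $H^q(V,\Omega^1_V)=0$ for $q\neq1$. As $\dim V>3$, Serre duality gives
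\begin{equation}\label{van}
H^2(V,T_V(-X))\cong H^{\dim V-2}(V,\Omega^1_V)^*=0 .
\end{equation}

Let $R'\to R$ be a small extension of local Artinian algebras. Let $X_R\subset V_R$ be a deformation of the pair, and let $X'$ extend $X_R$ over $R'$. Cover $V_R$ by affine open sets $U_i$, and choose smooth extensions $U_i'$ over $R'$. By smoothness, the inclusion of $X_R\cap U_i$ extends to a closed embedding of the corresponding open subset of $X'$ in $U_i'$.

On each overlap, choose an isomorphism between $U_i'$ and $U_j'$ which extends the identity. The restriction $T_V\to T_V|_X$ is surjective on sections over affine open sets. So we can correct these isomorphisms by vector fields to make them compatible with the embeddings of $X'$. Their failure to agree on triple overlaps is then a $2$-cocycle with values in $T_V(-X)$. By (\ref{van}), a further correction makes the $U_i'$ glue to an extension of $V_R$ containing $X'$. This proves smoothness. The loci where the divisor is smooth correspond under the forgetful map, which gives the last assertion.
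\end{proof}

\end{document}
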